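\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{\mathbb C}
\def\N{\mathbb N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\qed}{\hfill$\Box$\vspace{.1in}}

\begin{document}
\title{The conjectures of Gol'dberg and Mues for differences of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a transcendental meromorphic function of order less than $1$, and write $\Delta f(z)=f(z+1)-f(z)$. It is shown that for $n\geq 2$ the zeros of $\Delta^n f$ are asymptotically at least as numerous as the poles gained in passing from $\Delta f$ to $\Delta^n f$, and that the deficiencies of the finite values of $\Delta f$ have sum at most $1$. These are the discrete counterparts of the conjectures of Gol'dberg and Mues, proved for derivatives by Yamanoi, and both fail for order $1$. They are deduced from an extension of Yamanoi's inequality to functions of finite order which have a primitive only outside a thin union of discs.
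\\
{\bf MSC 2020:} 30D35, 31A05, 39A45.
\end{abstract}

\section{Introduction}

For a meromorphic function $f$ in the plane, write
$$
\Delta f(z)=f(z+1)-f(z),\quad \Delta^{n+1}f=\Delta(\Delta^n f),\quad n\in\N .
$$
Bergweiler and Langley \cite{BL} began the study of how far theorems on the zeros of derivatives remain true for these differences. They showed that if $f$ is transcendental of order less than $1$, and only finitely many pairs of its poles differ by $1$, then $\Delta f$ has infinitely many zeros. They also constructed a function of order at most $1$, with poles arranged in chains $a,a+1,a+2,\ldots$ of increasing length, whose difference has just one zero. Later work, including \cite{CS,FLM,La}, gives further conditions for the existence of infinitely many zeros or fixed points.

The aim here is to count the zeros of $\Delta^n f$, with no restriction on the location of the poles. The model is the following theorem, which settled a conjecture of Gol'dberg. The notation is the usual one of Nevanlinna theory \cite{Hay}.

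\begin{thm}[\cite{Ya}]\label{yamanoi}
Let $f$ be a transcendental meromorphic function in the plane, let $n\geq 2$ and let $\varepsilon>0$. Then
\begin{equation}
(n-1)\overline N(r,f)\leq N(r,1/f^{(n)})+\varepsilon T(r,f)
\label{gold}
\end{equation}
for all $r$ outside a set of logarithmic density $0$.
\end{thm}

The case of simple poles is due to Frank and Weissenborn \cite{FW}. From the general case Yamanoi deduced the conjecture of Mues \cite{Mu} that $\sum_{a\in\C}\delta(a,f')\leq 1$. The left side of (\ref{gold}) equals $N(r,f^{(n)})-N(r,f')$, and in this form the inequality carries over to differences.

\begin{thm}\label{thmG}
Let $f$ be a transcendental meromorphic function of order less than $1$ in the plane, and let $n\geq 2$. Then
\begin{equation}
N(r,\Delta^n f)-N(r,\Delta f)\leq N(r,1/\Delta^n f)+o(T(r,\Delta f))
\label{dgold}
\end{equation}
as $r\to\infty$ outside a set of logarithmic density $0$.
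\end{thm}

Chains of poles are the discrete analogue of multiple poles \cite{CW,HK}. An isolated chain of $L$ simple poles of $f$ in general produces $L+n$ poles of $\Delta^n f$. It then contributes $n-1$ to the left side of (\ref{dgold}), just as a pole of multiplicity $L$ does in (\ref{gold}). In contrast to the case of derivatives, however, the poles in a chain may cancel in $\Delta f$, and $T(r,\Delta f)$ may be far smaller than $T(r,f)$, as in the example of \cite{BL}. It is therefore significant that the error term in (\ref{dgold}) involves only $\Delta f$. The same feature leads to the discrete form of the conjecture of Mues.

\begin{thm}\label{thmM}
Let $f$ be a meromorphic function of finite order in the plane with
\begin{equation}
\overline n(r,f)=o\left(r(\log r)^{-4}\right)\quad\hbox{as $r\to\infty$}.
\label{fewpoles}
\end{equation}
If $n\in\N$ and $\Delta^n f$ is transcendental, then
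\begin{equation}
\sum_{a\in\C}\delta(a,\Delta^n f)\leq 1 .
\label{dmues}
\end{equation}
In particular $(\ref{dmues})$ holds for every transcendental meromorphic $f$ of order less than $1$ and every $n\in\N$.
\end{thm}

The bound $1$ is attained by $f(z)=e^z$. For comparison, a meromorphic function of order $\rho\in(\frac12,1)$ may have two finite deficient values whose deficiencies add up to $2-\sin\pi\rho$ \cite[Chapter 4]{Hay}, and every meromorphic function is the difference of another \cite{Whi}.

Theorems \ref{thmG} and \ref{thmM} both fail for order $1$. Indeed, with $w=e^{\pi i z}$ and $n\geq 2$,
\begin{equation}
f(z)=\frac{2z+w}{2(1-w^2)}\quad\hbox{gives}\quad
\Delta f(z)=\frac1{1+w},\quad
\Delta^n f(z)=\frac{2(-2)^{n-2}w}{1-w^2}.
\label{example}
\end{equation}
Here $T(r,f)=O(r)$ and $\Delta f$ omits $0$ and $1$. Moreover $\Delta^n f$ has no zeros, while the left side of (\ref{dgold}) is asymptotic to $T(r,\Delta f)$.

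Theorem \ref{yamanoi} may be read as a statement about meromorphic functions $g=f'$ with no residues. It cannot be applied to $g=\Delta f$, whose residues merely cancel in groups. The next theorem, from which Theorems \ref{thmG} and \ref{thmM} will be deduced, shows that such cancellation is enough.

\begin{thm}\label{thmE}
Let $g$ be a transcendental meromorphic function of finite order in the plane. Let $E$ be a locally finite union of closed discs, such that those discs which meet $|z|\leq r$ have radii with sum $o(r(\log r)^{-4})$ as $r\to\infty$. Assume that $\int_\Gamma g(z)\,dz=0$ for every closed path $\Gamma$ which avoids $E$ and the poles of $g$. Then, for each $l\in\N$,
\begin{equation}
l\,\overline N(r,g)\leq N(r,1/g^{(l)})+o(T(r,g))
\label{egold}
\end{equation}
as $r\to\infty$ outside a set of logarithmic density $0$.
\end{thm}

The function $g=1/(1+e^{\pi iz})$ shows that the bound on the radii cannot be weakened to $O(r)$. When $E$ is empty, (\ref{egold}) is Yamanoi's inequality for finite order, of which a new proof is thus obtained. As in \cite{Ya}, the function is compared with polynomials which approximate it where a derivative is small. Otherwise the method is different. It uses limits of subharmonic functions in the manner of Eremenko and Sodin \cite{Er,ES}, and a theorem of Eremenko, Fuglede and Sodin \cite{EFS} reduces the problem to the case of two polynomials. The main new step is the treatment of this case in the presence of $E$.

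If chains are excluded, the determinant method of \cite{FW} can be adapted directly, and it applies to every finite order.

\begin{thm}\label{thmF}
Let $n\geq2$, and let $f$ be a meromorphic function of finite order $\rho$ in the plane, such that only finitely many pairs of poles of $f$ differ by one of $1,\ldots,n$. Then either $f$ is a rational function of $z$ whose coefficients are meromorphic functions of period $1$, or else, for every $\varepsilon>0$,
$$
(n-1-\varepsilon)N(r,f)\leq N(r,1/\Delta^n f)+O(r^{\rho-1+\varepsilon}+\log r)\quad\hbox{as $r\to\infty$}.
$$
\end{thm}

The first alternative is needed, since no difference of $1/(z+e^{2\pi iz})$ has a zero.

Theorem \ref{thmE} is proved in \S\ref{pfE}, after the preparations of \S\ref{two} and \S\ref{local}. Theorems \ref{thmG} and \ref{thmM} are deduced in \S\ref{pfGM}, and \S\ref{pfF} contains the proof of Theorem \ref{thmF}.

\section{Preliminaries}

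The open disc and the circle with centre $a$ and radius $r$ are written $B(a,r)$ and $S(a,r)$. Paths are piecewise smooth, and squares have their sides parallel to the axes. The Laplacian is written $\nabla^2$, so that the Riesz measure of $w$ is $\nabla^2w/2\pi$.

\begin{lem}[{\cite[Lemmas 2.1 and 4.2]{BL}}]\label{lemBL}
Let $f$ be a transcendental meromorphic function of order less than $1$. Then so is $\Delta f$. Further, for each $n\in\N$ the relation $\Delta^nf(z)\sim f^{(n)}(z)$ holds uniformly on $|z|=r$, as $r\to\infty$ outside a set of finite logarithmic measure.
\end{lem}

\begin{lem}[{\cite[Theorems 3.2.12 and 3.2.13]{Ho}}]\label{lemcomp}
Let $w_k$ be subharmonic functions on a plane domain $D$.\\
(i) If the $w_k$ are locally uniformly bounded above, in particular if they are bounded in $L^1_{\rm loc}(D)$, then some subsequence either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}(D)$ to a subharmonic function.\\
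(ii) If $w_k$ converges in $L^1_{\rm loc}(D)$ to the subharmonic function $w$, then $\nabla w_k\to\nabla w$ in $L^1_{\rm loc}(D)$, and $\limsup_k\max_F w_k\leq\max_F w$ for every compact $F\subseteq D$.
\end{lem}

In case (ii) it follows that $\limsup_k w_k(z_k)\leq w(z)$ whenever $z_k\to z\in D$.

A {\em cross-cut} of a closed square $Q$ will mean a horizontal or vertical segment joining opposite sides. A {\em grid} is a countable family of cross-cuts in which the horizontal members and the vertical members each have dense union in $Q$. The points where two members meet are the {\em nodes} of the grid.

\begin{lem}\label{lemgrid}
Let $H_k$ be holomorphic on a domain $D$, let $A_k>0$, and assume that $w_k=A_k^{-1}\log|H_k|$ converges in $L^1_{\rm loc}(D)$. Let $Q\subseteq D$ be a closed square. Then there is a subsequence along which, on almost every cross-cut of $Q$, the $w_k$ are finite and converge uniformly.
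\end{lem}
{\em Proof.} By Lemma \ref{lemcomp} it may be assumed that the integrals over $Q$ of
$|w_{k+1}-w_k|+|\nabla w_{k+1}-\nabla w_k|$ have finite sum. By Fubini's theorem the same is true on almost every cross-cut. On such a cross-cut, provided it contains no zero of any $H_k$, the convergence is uniform.
\qed

The main theorem of \cite{EFS} bounds the Riesz charge of the minimum of finitely many $\delta$-subharmonic functions in the plane from below, by the infimum of the charges of the minima of pairs. Only the following special case is required.

\begin{lem}[\cite{EFS}]\label{lemEFS}
Let $v_1,\ldots,v_s$ be subharmonic on a plane domain, and assume that $\min\{v_i,v_j\}$ is subharmonic for all $i$ and $j$. Then $\nabla^2\min\{v_1,\ldots,v_s\}\geq0$ in the sense of distributions.
\end{lem}

\begin{lem}\label{lemCT}
Let $w,w_0,w_1$ be subharmonic near the closure of $B(x,R)$, and continuous as maps into $[-\infty,\infty)$. Let $M(t,\cdot)$ denote the maximum on $S(x,t)$. Then there are positive absolute constants $C_0$ and $c_0<\frac14$ with the following properties.\\
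(i) If the sets $\{w_0>0\}$ and $\{w_1>0\}$ are disjoint, and each of them meets $S(x,t)$ for $0<t\leq R$, then
$$
M(r,w_0)M(r,w_1)\leq C_0(r/R)^2M(R,w_0)M(R,w_1)\quad\hbox{for $0<r\leq R$}.
$$
(ii) If $0<\alpha\leq M(r,w)\leq M(R,w)\leq\beta$ and $r\leq c_0(\alpha/\beta)^2R$, then the set of $t\in[r,R]$ such that $w>\alpha/2$ on $S(x,t)$ has linear measure at least $r$.
\end{lem}
{\em Proof.} Let $\theta^*(t)$ be the angular measure of $\{w>0\}\cap S(x,t)$, replaced by $\infty$ if $w>0$ on the whole circle. The Carleman--Tsuji estimate \cite[pp.116--7]{Ts} gives
\begin{equation}
M(r,w^+)\leq 9\sqrt2\,M(R,w^+)\exp\left(-\pi\int_{2r}^{R/2}\frac{dt}{t\theta^*(t)}\right)
\quad\hbox{for $r\leq R/4$}.
\label{tsuji}
\end{equation}
In case (i) the corresponding functions satisfy $\theta_0^*+\theta_1^*\leq2\pi$. Hence $1/\theta_0^*+1/\theta_1^*\geq2/\pi$, and the assertion follows on multiplying the two estimates. If the conclusion of (ii) fails, apply (\ref{tsuji}) to $w-\alpha/2$. Then $\theta^*\leq2\pi$ on $[2r,R/2]$, apart from a set of logarithmic measure at most $\frac12$. This gives $\alpha/2\leq9\sqrt2\,e^{1/4}\beta(4r/R)^{1/2}$, which is impossible if $c_0=10^{-4}$.
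\qed

\section{A lemma on two values}\label{two}

The hypothesis on the residues in Theorem \ref{thmE} will be used only through the following lemma, which is a local form of the inequality $\delta(0,G)+\delta(1,G)\leq1$.

\begin{lem}\label{lempair}
Let $D$ be an open square and let $A_k\to+\infty$. Let $X_k\not\equiv Y_k$ be holomorphic on $D$, with
\begin{equation}
A_k^{-1}\log|X_k|\to v_0,\quad A_k^{-1}\log|Y_k|\to v_1\quad\hbox{in $L^1_{\rm loc}(D)$},
\label{p1}
\end{equation}
where $v_0$ and $v_1$ are subharmonic, and set $G_k=Y_k/(Y_k-X_k)$. Let $\omega_k$ be polynomials converging locally uniformly to a polynomial $\omega\not\equiv0$. Let $E_k$ be a finite union of closed discs whose radii have sum
\begin{equation}
\sigma_k=o\left((\log A_k)^{-4}\right).
\label{p2}
\end{equation}
Assume that $\int_\Gamma G_k\omega_k\,dz=0$ for every closed path $\Gamma$ in $D\setminus E_k$ which avoids the zeros of $X_k-Y_k$. Then $\min\{v_0,v_1\}$ is subharmonic on $D$.
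\end{lem}

The idea is as follows. If the conclusion fails, then a weighted form of $\min\{|X_k|,|Y_k|\}$ has an interior maximum. There is a path, avoiding $E_k$, on which $G_k$ switches from $0$ to $1$ very close to the maximum point. The integral of $G_k\omega_k$ along this path determines the limiting position of the point up to countably many possibilities, and the weight is designed to exclude all of these.
\\\\
{\em Proof.} Assume that the upper semicontinuous function $v=\min\{v_0,v_1\}$ is not subharmonic. Then there are a closed disc $B\subseteq D$ and a harmonic polynomial $h$ such that $v+h\leq0$ on $\partial B$, while $v+h>0$ at an interior point $a$. Since $v_j$ is subharmonic and finite at $a$, the mean of $|v_j-v_j(a)|$ over $B(a,t)$ tends to $0$ with $t$. Hence, for some $\delta>0$,
\begin{equation}
v+h>2\delta\quad\hbox{on a subset of $B$ of positive area}.
\label{p3}
\end{equation}
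Choose $d\in(0,1)$ and a closed square $Q\subseteq D$ whose interior contains the closed $d$-neighbourhood of $B$. Let the discs of $E_k$ have centres $b_i$ and radii $r_i$. It may be assumed that they all meet $D$, that $\sigma_k>0$ and, on passing to a subsequence, that $\sum\sigma_k<\infty$. Further subsequences will be taken without change of notation.

\medskip\noindent
{\em Step 1: a countable set.} Almost every cross-cut of $Q$ meets only finitely many $E_k$. By Lemma \ref{lemgrid} there is therefore a grid in $Q$, each member of which meets only finitely many $E_k$, contains no zero of any $X_k-Y_k$, and is such that the two sequences in (\ref{p1}) converge uniformly on it.

For each pair of nodes $p,p'$ fix a path in the grid from $p$ to $p'$, and let $I_k(p,p')$ be the integral of $G_k\omega_k$ along it. By a diagonal argument it may be assumed that $I_k(p,p')\to I(p,p')\in\C\cup\{\infty\}$ for every pair. Let $\Omega_k$ and $\Omega$ be the primitives of $\omega_k$ and $\omega$ which vanish at $0$. Since $\Omega$ is non-constant, the set
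\begin{equation}
Z=\{z\in B:\ \Omega(p')-\Omega(z)=I(p,p')\ \hbox{for some nodes $p,p'$}\}
\label{p4}
\end{equation}
is countable. Let $(\zeta_m)_{m\geq1}$ be a sequence in $B$ which includes all points of $Z$.

\medskip\noindent
{\em Step 2: the maximum point.} Set
\begin{align}
\Theta_k(z)={}&\log\max\{|X_k(z)|,|Y_k(z)|\}+A_k|z|^2+A_k\sum_i\frac{r_i}{\sigma_k}\log|z-b_i|\nonumber\\
&+A_k\sum_{m=1}^\infty2^{-m}\max\{\log|z-\zeta_m|,-k\}.
\label{p5}
\end{align}
The functions $\Theta_k/A_k$ are subharmonic. Uniformly in $k$, they are bounded above on $Q$ and bounded in $L^1(Q)$. Let
$$
\kappa_k(z)=\frac{e_k}{|z|^2+A_k^{-4}}\quad\hbox{for $|z|<d$},\qquad\kappa_k(z)=0\quad\hbox{otherwise},
$$
where $e_k\sim1/(4\pi\log A_k)$ is chosen so that $\kappa_k$ has integral $1$. Then
$$
W_k=\Theta_k+\Theta_k*\kappa_k
$$
is subharmonic near $B$ and continuous as a map into $[-\infty,\infty)$. There is a constant $C_1$ such that $W_k\leq C_1A_k$ on $B$ and $\iint_B|W_k|\leq C_1A_k$.

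Fix a small $\varepsilon>0$, with $\varepsilon C_1<\delta$, and let $z_k$ be a point at which
$$
u_k=\log\min\{|X_k|,|Y_k|\}+A_kh+\varepsilon W_k
$$
attains its maximum over $B$. Averaging over the set in (\ref{p3}) shows that, if $\varepsilon$ is small enough, then $u_k(z_k)\geq\delta A_k$ for large $k$. It may be assumed that $z_k\to z^*$. Lemma \ref{lemcomp}(ii) gives $\delta\leq v(z^*)+h(z^*)+\varepsilon C_1$, and so $z^*\notin\partial B$. If $z^*=\zeta_m$ for some $m$, then $\Theta_k(z_k)/A_k\to-\infty$ by (\ref{p5}), and hence $u_k(z_k)/A_k\to-\infty$, which is false. Thus
\begin{equation}
z^*\notin Z .
\label{p6}
\end{equation}
Fix $R\in(0,d/2)$ such that $B(z_k,R)\subseteq B$ for large $k$.

\medskip\noindent
{\em Step 3: estimates at the maximum point.} In Steps 3 to 5 the integer $k$ is large and is omitted from the notation, and $z_k$ is taken as the origin. Write $L=\log A$, and let $c$ and $C$ denote positive constants independent of $k$, not necessarily the same at each occurrence. Set
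$$
\varphi=Ah+\varepsilon W-u(0),\quad V_0=\log|X|+\varphi,\quad V_1=\log|Y|+\varphi .
$$
For $|z|\leq R$ the $V_j$ are subharmonic and satisfy
\begin{equation}
V_j\leq CA,\quad\min\{V_0,V_1\}\leq0,\quad\min\{V_0(0),V_1(0)\}=0 .
\label{p7}
\end{equation}
Let $\mu$ be the Riesz measure of $\Theta$, and let
$$
\nu(t)=\mu(\{|z|\leq t\}),\quad{\cal N}(t)=\int_0^t\nu(s)\,\frac{ds}s .
$$
Then ${\cal N}(t)$ is finite, since $\Theta(0)>-\infty$. The term $A|z|^2$ in (\ref{p5}) gives
\begin{equation}
\nu(t)\geq2At^2,\quad{\cal N}(t)\geq At^2 .
\label{p8}
\end{equation}
The Riesz measure of $V_j$ is at least $\varepsilon\mu$, and $V_j(0)\geq0$. Hence Jensen's formula gives $M(t,V_j)\geq\varepsilon{\cal N}(t)>0$ for $0<t\leq R$ and $j=0,1$. By (\ref{p7}), Lemma \ref{lemCT}(i) applies to $V_0$ and $V_1$, and so
\begin{equation}
{\cal N}(t)\leq CAt\quad(t\leq R),\qquad\nu(t)\leq CAt\quad(t\leq R/3).
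\label{p9}
\end{equation}
Combining (\ref{p8}) and (\ref{p9}) yields
\begin{equation}
{\cal N}(t)\leq{\cal N}(A^{-5})+\nu(t)\log(A^5t)\leq CL\,\nu(t)\quad\hbox{for $A^{-2}\leq t\leq R$}.
\label{p10}
\end{equation}

Each $V_j$ takes positive values arbitrarily close to $0$. Hence (\ref{p7}) and continuity show that $V_0(0)=V_1(0)=0$, so that $|X(0)|=|Y(0)|\neq0$. By (\ref{p7}) again,
$$
V_j^+\leq|V_0-V_1|=2\log\max\{|X|,|Y|\}-\log|X|-\log|Y| ,
$$
and by Jensen's formula the mean of the right side over $S(0,t)$ is at most $2{\cal N}(t)$. The Poisson inequality for $V_j^+$ now gives
\begin{equation}
M(t,V_j)\leq6{\cal N}(2t)\quad\hbox{for $t\leq R/2$}.
\label{p11}
\end{equation}

Next, (\ref{p5}) and (\ref{p9}) give $\sum_{|b_i|\leq t}r_i\leq C\sigma t$ for $t\leq R/3$, and for larger $t$ this is trivial. In particular $r_i\leq|b_i|/2$ for all $i$. Thus the discs of $E$ which meet $|z|\leq t$ have $|b_i|\leq2t$, and (\ref{p2}) gives, uniformly in $t>0$,
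\begin{equation}
\sum\{r_i:\ \hbox{the $i$th disc meets $|z|\leq t$}\}=o(tL^{-4}).
\label{p12}
\end{equation}

\medskip\noindent
{\em Step 4: sets on which $G$ is close to $0$ and to $1$.} Let $K=6/c_0$, with $c_0$ as in Lemma \ref{lemCT}, and define $t_1$ and $t_2$ by
\begin{equation}
{\cal N}(2Kt_1)=1,\quad t_2=R/4K .
\label{p13}
\end{equation}
Then $c/A\leq t_1\leq A^{-1/2}$, by (\ref{p8}) and (\ref{p9}). The function
$$
\tau(t)=A+\frac1L\int_{|\zeta|\leq R}\frac{d\mu(\zeta)}{t^2+|\zeta|^2+A^{-4}}
$$
is continuous and decreasing. Since $2R<d$, the terms $A|z|^2$ and $\Theta*\kappa$ in $W$ give a constant $c_1>0$ such that $\nabla^2\varphi\geq2c_1\tau(|z|)$ for $|z|\leq R$. Let
$$
\Psi(t)=c_1\int_0^t\tau(s)\,s\log\frac ts\,ds\geq\frac{c_1}4t^2\tau(t),
$$
so that $\Psi(|z|)$ has Laplacian $c_1\tau(|z|)$. For $t_1/2\leq t\leq t_2$ it follows using (\ref{p10}) that
$$
\Psi(t)\geq cAt^2+cL^{-1}\nu(4Kt)\geq cAt^2+cL^{-2}{\cal N}(4Kt).
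$$
Hence (\ref{p11}) and (\ref{p13}) give
\begin{equation}
\Psi(t)\geq c(At^2+L^{-2}),\quad M(3t/2,V_j)\leq CL^2\Psi(t)\quad\hbox{for $t_1/2\leq t\leq t_2$}.
\label{p14}
\end{equation}

Let $j\in\{0,1\}$. The function $V_j(z)-\Psi(|z|)$ vanishes at $0$ and has strictly positive Laplacian, so that it is positive somewhere in $B(0,t_1/2)$. By the maximum principle there is a path $\gamma_j$ in the annulus $t_1/2\leq|z|\leq t_2$, joining the two boundary circles, on which $V_j(z)>\Psi(|z|)$. (This is the usual non-degeneracy argument from the theory of obstacle problems.)

For $x\in\gamma_j$ apply Lemma \ref{lemCT}(ii) to $V_j$ on $B(x,|x|/2)$. By (\ref{p14}), this may be done with $\alpha=\Psi(|x|)$, $\beta=CL^2\alpha$ and $r=c_2|x|L^{-4}$, where $c_2>0$ is a constant. By (\ref{p12}), the radii of the circles with centre $x$ in this disc which meet $E$ form a set of measure $o(|x|L^{-4})$. Thus there is a circle $\Sigma_x$, with centre $x$ and radius between $c_2|x|L^{-4}$ and $|x|/2$, which avoids $E$ and satisfies
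\begin{equation}
V_j-V_{1-j}\geq V_j>\Psi(|x|)/2\quad\hbox{on $\Sigma_x$}.
\label{p15}
\end{equation}
Since $V_0-V_1=\log|X/Y|$, the definition of $G$ shows that
\begin{equation}
|G-j|\leq\frac1{\exp(V_j-V_{1-j})-1}\leq\frac1{V_j-V_{1-j}}\quad\hbox{wherever $V_j>V_{1-j}$}.
\label{p16}
\end{equation}
Now (\ref{p14}), (\ref{p15}) and (\ref{p16}) give
$$
\int_{\Sigma_x}|G-j|\,|dz|\leq\frac{C|x|}{A|x|^2+L^{-2}}\leq CLA^{-1/2}.
$$

The part of $\gamma_j$ in an annulus $t\leq|z|\leq2t$ can be covered by $O(L^8)$ of the open discs bounded by the $\Sigma_x$. Hence $\gamma_j$ is covered by $O(L^9)$ of these discs. Discard any disc which is contained in another, and let $\Gamma_j$ be the union of the boundaries of those which remain. The union of the discs is connected. If two of them meet, then so do their boundaries, since neither contains the other. Thus $\Gamma_j$ is connected, avoids $E$, and contains points with $|z|<t_1$ and points with $|z|>t_2$. Moreover
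\begin{equation}
\int_{\Gamma_j}|G-j|\,|dz|\leq CL^{10}A^{-1/2}=o(1).
\label{p17}
\end{equation}

\medskip\noindent
{\em Step 5: joining $\Gamma_0$ to $\Gamma_1$.} By (\ref{p11}) and (\ref{p13}), the $V_j$ are at most $6$ for $|z|\leq Kt_1$. Hence the subharmonic function $w=\log|X-Y|+\varphi$ is at most $7$ there. At the end of $\gamma_0$ on $S(0,t_1/2)$, (\ref{p7}) and (\ref{p14}) give
$$
e^w\geq e^{V_0}-e^{V_1}\geq V_0\geq L^{-3}.
$$
Apply Lemma \ref{lemCT}(ii) to $w+6\log L$ on $B(0,Kt_1)$, with $r=t_1$, $\alpha=3\log L$ and $\beta=7\log L$. In view of (\ref{p12}), this gives a circle $\Sigma=S(0,t)$, with $t_1\leq t\leq Kt_1$, which avoids $E$ and on which $w>-6\log L$. On this circle $|G|=\exp(V_1-w)\leq e^6L^6$, and so
\begin{equation}
\int_\Sigma|G|\,|dz|\leq CL^6A^{-1/2}=o(1).
\label{p18}
\end{equation}
Since $Kt_1<t_2$, the circle $\Sigma$ meets both $\Gamma_0$ and $\Gamma_1$.

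\medskip\noindent
{\em Step 6: the contradiction.} Return to the original coordinates. The set $\Gamma_j$ contains an arc of diameter at least $t_2/2$ on which $|z-z_k|\geq t_2/2$. On this arc $V_j-V_{1-j}\geq cA_k$, by (\ref{p14}) and (\ref{p15}). As $t_2$ does not depend on $k$, the arc meets one of a fixed finite set of members of the grid, at a point $y_{j,k}$ say. It may be assumed that this member is independent of $k$ and that $y_{j,k}$ converges.

On this member of the grid $A_k^{-1}\log|X_k/Y_k|$ converges uniformly to a continuous function. Hence it contains a node $p_j$, independent of $k$, such that $V_j-V_{1-j}\geq cA_k/2$ on the segment from $y_{j,k}$ to $p_j$ for large $k$. By (\ref{p16}), $G_k=j+o(1)$ on this segment.

Join $p_0$ to $p_1$ by following the first segment, then simple arcs in $\Gamma_0$, $\Sigma$ and $\Gamma_1$ in turn, and then the second segment. For large $k$ this path avoids $E_k$ and the zeros of $X_k-Y_k$, so that the integral of $G_k\omega_k$ along it equals $I_k(p_0,p_1)$. If $z_k'$ is the final point of the arc in $\Sigma$, then (\ref{p17}) and (\ref{p18}) give
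$$
I_k(p_0,p_1)=\Omega_k(p_1)-\Omega_k(z_k')+o(1).
$$
But $z_k'\to z^*$, and so $z^*\in Z$ by (\ref{p4}). This contradicts (\ref{p6}).
\qed

\section{A local estimate of Gol'dberg type}\label{local}

\begin{lem}\label{lemlocal}
Let $l\in\N$ and let $A_k\to+\infty$. Let $g_k$ be meromorphic in the plane, with $\Phi_k=g_k^{(l)}\not\equiv0$, and assume the following.\\
(a) The number of zeros and poles of $\Phi_k$ in $B(0,4)$, counted with multiplicity, and the area integral of $|\Phi_k'/\Phi_k|$ over $B(0,4)$, are both at most $A_k$.\\
(b) There is a finite union $E_k$ of closed discs, satisfying $(\ref{p2})$, such that $\int_\Gamma g_k\,dz=0$ for every closed path $\Gamma$ in $B(0,4)\setminus E_k$ which avoids the poles of $g_k$.\\
Then for every smooth $\chi\geq0$ with compact support in $B(0,2)$,
\begin{equation}
\limsup_{k\to\infty}\frac1{A_k}\left(l\sum_a\chi(a)-\sum_b\chi(b)\right)\leq0,
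\label{l1}
\end{equation}
where $a$ runs over the distinct poles of $g_k$ and $b$ over the zeros of $\Phi_k$, repeated according to multiplicity.
\end{lem}
{\em Proof.} It suffices to show that every subsequence has a further subsequence for which (\ref{l1}) holds, and so subsequences may be taken freely.

Multiply $g_k$ by a constant so that $\phi_k=A_k^{-1}\log|\Phi_k|$ has mean $0$ over $B(0,4)$. By (a) and the Poincar\'e inequality, $\phi_k$ is bounded in $L^1(B(0,4))$. Let $q_k$ be the monic polynomial whose zeros are the poles of $g_k$ in $B(0,4)$, with the same multiplicities. Then $\psi_k=A_k^{-1}\log|q_k|$ is also bounded in $L^1(B(0,4))$, and $\Phi_kq_k^{l+1}$ is holomorphic on $B(0,4)$. Apply Lemma \ref{lemcomp} to $\psi_k$ and $\phi_k+(l+1)\psi_k$. It may then be assumed that $\phi_k\to\phi$ and $\psi_k\to\psi$, in $L^1_{\rm loc}$ and almost everywhere, with $\psi$ subharmonic. Since
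$$
\frac1{2\pi}\iint(\phi_k+\psi_k)\nabla^2\chi=\frac1{A_k}\left(\sum_b\chi(b)-l\sum_a\chi(a)\right),
$$
it is enough to prove that
\begin{equation}
\nabla^2(\phi+\psi)\geq0\quad\hbox{on $B(0,2)$}.
\label{l2}
\end{equation}

Call a cross-cut of the square $|{\rm Re}\,z|,|{\rm Im}\,z|\leq\frac52$ {\em good} if $\phi_k$ and $\psi_k$ are finite and converge uniformly on it. By Lemma \ref{lemgrid} it may be assumed that almost every cross-cut is good. Choose a grid of good cross-cuts, and an open square $D\supseteq B(0,2)$ whose sides lie on the grid. For each node $p\in D$ let $P_{p,k}$ be the Taylor polynomial of $g_k$ at $p$ of degree at most $l-1$, and set
$$
X_{p,k}=(g_k-P_{p,k})q_k .
$$
For any path $\gamma$ from $p$ to $z$ which avoids the poles of $g_k$,
\begin{equation}
g_k(z)-P_{p,k}(z)=\int_\gamma\frac{(z-\zeta)^{l-1}}{(l-1)!}\,\Phi_k(\zeta)\,d\zeta .
\label{l3}
\end{equation}
Taking $\gamma$ in the grid shows that $A_k^{-1}\log|X_{p,k}|$ is bounded above on $\partial D$, uniformly in $k$, and hence on $D$. By Lemma \ref{lemcomp} and a diagonal argument it may be assumed that, for every $p$, this sequence has a limit $v_p$ on $D$. Either $v_p$ is subharmonic and the convergence holds in $L^1_{\rm loc}(D)$ and almost everywhere, or $v_p\equiv-\infty$ and the convergence is locally uniform.

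In either case Cauchy's estimates on small discs give, for $z\in D$ and each fixed $i\geq0$,
$$
\limsup_{k\to\infty}A_k^{-1}\log|X_{p,k}^{(i)}(z)|\leq v_p(z),\quad
\limsup_{k\to\infty}A_k^{-1}\log|q_k^{(i)}(z)|\leq\psi(z).
$$
Now $\Phi_kq_k^{l+1}=q_k^{l+1}(X_{p,k}/q_k)^{(l)}$ is a fixed polynomial, linear in $X_{p,k}$ and its derivatives, and homogeneous of degree $l$ in $q_k$ and its derivatives. Hence $\phi+(l+1)\psi\leq v_p+l\psi$, that is, $\phi+\psi\leq v_p$ almost everywhere. In particular $v_p\not\equiv-\infty$.

For the opposite inequality, let $z\in D$ lie on a good horizontal cross-cut and be a point of convergence of all the above sequences, and let $\eta>0$. The limit of $\phi_k$ on any good cross-cut is continuous. Move a short distance from $z$ horizontally to a vertical member of the grid, and then a short distance along this member to a node $p$. If these distances are small enough, then $\phi_k<\phi(z)+\eta$ on the resulting path for large $k$. Thus (\ref{l3}) gives $v_p(z)\leq\phi(z)+\psi(z)+\eta$. It follows that
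\begin{equation}
\inf_pv_p=\phi+\psi\quad\hbox{almost everywhere on $D$}.
\label{l4}
\end{equation}

Let $p$ and $p'$ be nodes in $D$. If $P_{p,k}=P_{p',k}$ for infinitely many $k$, then $v_p=v_{p'}$. Otherwise set
$$
X_k=X_{p,k},\quad Y_k=X_{p',k},\quad\omega_k=(P_{p,k}-P_{p',k})/\lambda_k ,
$$
where $\lambda_k$ is the largest modulus of a coefficient of the numerator. Along a subsequence $\omega_k$ converges to a polynomial $\omega\not\equiv0$, and in the notation of Lemma \ref{lempair}
$$
Y_k-X_k=\lambda_k\omega_kq_k,\quad G_k\omega_k=(g_k-P_{p',k})/\lambda_k .
$$
By (b) the hypotheses of that lemma are satisfied. In both cases, therefore, $\min\{v_p,v_{p'}\}$ is subharmonic. By Lemma \ref{lemEFS}, the minimum of any finite number of the $v_p$ has non-negative Laplacian. Now (\ref{l2}) follows from (\ref{l4}) and monotone convergence.
\qed

\section{Proof of Theorem \ref{thmE}}\label{pfE}

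It may be assumed that $g$ has infinitely many poles. Let $\Phi=g^{(l)}$. Since $g$ is transcendental of finite order, $T(r,\Phi)=O(T(r,g))$. For $t\geq1$ set
$$
A(t)=n(4t,\Phi)+n(4t,1/\Phi)+\frac1t\iint_{|z|<4t}\left|\frac{\Phi'}{\Phi}\right|dx\,dy ,
$$
so that $A(t)\to\infty$. For large $r$ the differentiated Poisson--Jensen formula gives
$$
\left|\frac{\Phi'(z)}{\Phi(z)}\right|\leq\frac{C\,T(8r,\Phi)}r+\sum_{|a|<8r}\frac2{|z-a|}\quad\hbox{for $|z|<4r$},
$$
where $C$ is a constant and the sum is over the zeros and poles of $\Phi$. Since
$$
\iint_{|z|<4r}\frac{dx\,dy}{(1+|z|)\,|z-a|}\leq C\log\frac{32r}{1+|a|}\quad\hbox{for $|a|<8r$},
$$
it follows that
$$
\iint_{|z|<4r}\left|\frac{\Phi'}{\Phi}\right|\frac{dx\,dy}{1+|z|}=O(T(32r,g)).
$$
This estimate and Fubini's theorem give
\begin{equation}
A(r)=O(T(32r,g)),\quad\int_1^rA(t)\,\frac{dt}t=O(T(32r,g)).
\label{e1}
\end{equation}
In particular $\log A(t)=O(\log t)$.

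Let $t_k\to\infty$, and set $g_k(z)=g(t_kz)$ and $A_k=A(t_k)$. Let $E_k$ be the union of those discs of $t_k^{-1}E$ which meet $B(0,4)$. Their radii have sum $o((\log t_k)^{-4})$, and so (\ref{p2}) holds. Thus Lemma \ref{lemlocal} applies. Take $\lambda\in(1,2)$, and choose $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq\lambda$. Since the sequence $(t_k)$ is arbitrary, (\ref{l1}) shows that
$$
l\,\overline n(t,g)\leq n(\lambda t,1/\Phi)+o(A(t))\quad\hbox{as $t\to\infty$}.
$$
Integration with respect to $dt/t$, together with (\ref{e1}), gives
$$
l\,\overline N(r,g)\leq N(r,1/\Phi)+n(2r,1/\Phi)\log\lambda+o(T(32r,g)).
$$
But $n(2r,1/\Phi)=O(T(4r,g))$, and $\lambda$ may be taken arbitrarily close to $1$. Hence there is a positive function $\eta(r)\to0$ such that, for all large $r$,
\begin{equation}
l\,\overline N(r,g)\leq N(r,1/\Phi)+\eta(r)T(32r,g).
\label{e2}
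\end{equation}

The proof is completed by a standard argument of Hayman \cite{Hay65}. Since $g$ has finite order,
$$
\int_{r_0}^r\log\frac{T(32t,g)}{T(t,g)}\,\frac{dt}t\leq\log32\cdot\log T(32r,g)+O(1)=O(\log r)
$$
for large fixed $r_0$, and the integrand is non-negative. Thus the set of $r$ for which $T(32r,g)\geq\eta(r)^{-1/2}T(r,g)$ has logarithmic density $0$. Outside this set (\ref{e2}) gives (\ref{egold}).
\qed

\section{Proofs of Theorems \ref{thmG} and \ref{thmM}}\label{pfGM}

Let $f$ be meromorphic of finite order and satisfy (\ref{fewpoles}), and assume that $g=\Delta f$ is transcendental. By Lemma \ref{lemBL}, these conditions hold if $f$ is transcendental of order less than $1$.

Let $E$ be the union of the closed discs of radius $1$ centred at the distinct poles $a$ of $f$. The discs which meet $|z|\leq r$ have radii with sum at most $\overline n(r+1,f)$. If a closed path $\Gamma$ avoids $E$, then for each pole $a$ it has the same winding number about $a$ as about $a-1$, because both points lie in one disc. The residue theorem then gives $\int_\Gamma f(z+1)\,dz=\int_\Gamma f(z)\,dz$. Thus $g$ satisfies the hypotheses of Theorem \ref{thmE}. Since $N(r,g^{(l)})=N(r,g)+l\,\overline N(r,g)$, it follows that, for each $l\in\N$,
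\begin{equation}
N(r,g^{(l)})-N(r,1/g^{(l)})\leq N(r,g)+o(T(r,g))
\label{g1}
\end{equation}
outside a set of logarithmic density $0$.

To prove Theorem \ref{thmG}, apply Lemma \ref{lemBL} to $g$. This gives $\Delta^nf=\Delta^{n-1}g\sim g^{(n-1)}$ on $|z|=r$, for $r$ outside a set of finite logarithmic measure. For such $r$, Jensen's formula yields
$$
N(r,\Delta^nf)-N(r,1/\Delta^nf)=N(r,g^{(n-1)})-N(r,1/g^{(n-1)})+O(1),
$$
and (\ref{dgold}) follows from (\ref{g1}) with $l=n-1$.

In Theorem \ref{thmM} it may be assumed that $n=1$, since $\Delta^{n-1}f$ also has finite order and satisfies (\ref{fewpoles}). Let $a_1,\ldots,a_s\in\C$ be distinct. The lemma on the logarithmic derivative gives, as in the proof of the second main theorem \cite[Chapter 2]{Hay},
\begin{align*}
\sum_{j=1}^sm\left(r,\frac1{g-a_j}\right)&\leq m(r,1/g')+O(\log r)\\
&\leq m(r,g)+N(r,g')-N(r,1/g')+O(\log r).
\end{align*}
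By (\ref{g1}) with $l=1$, the right side is at most $(1+o(1))T(r,g)$ on an unbounded set of $r$. This proves (\ref{dmues}), and the last assertion of the theorem follows from Lemma \ref{lemBL}.
\qed

\section{Proof of Theorem \ref{thmF}}\label{pfF}

Assume that $f$ is not rational in $z$ over the field of meromorphic functions of period $1$. Then $\Phi=\Delta^nf\not\equiv0$. Let $\varepsilon>0$, and let $S(r)$ denote any term which is $O(r^{\rho-1+\varepsilon}+\log r)$. For $F$ meromorphic of order at most $\rho$, with $F\not\equiv0$, and for each fixed integer $i$, the estimates of Chiang and Feng \cite[Theorem 2.2 and Corollary 2.5]{CF} give
\begin{equation}
m\left(r,\frac{F(z+i)}{F(z)}\right)=S(r),\quad N(r,F(z+i))=N(r,F)+S(r).
\label{f1}
\end{equation}
In particular, by the hypothesis on the poles,
\begin{equation}
N(r,\Phi)=(n+1)N(r,f)+S(r).
\label{f2}
\end{equation}

Let $s\in\N$. Following \cite{FW}, but with the Casoratian in place of the Wronskian, set $H(z)=\det(F_j(z+i))_{0\leq i,j\leq n+2s}$, where the $F_j$ are the functions
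$$
1,\ z,\ \ldots,\ z^{n+s-1},\quad f,\ zf,\ \ldots,\ z^sf .
$$
These are linearly independent over the functions of period $1$, and so $H\not\equiv0$ (see \cite{HKT}). The $i$th row of the determinant is affine in $f(z+i)$, with polynomial coefficients. Hence (\ref{f1}) gives
\begin{equation}
N(r,H)\leq(n+2s+1)N(r,f)+S(r).
\label{f3}
\end{equation}

On the other hand, row operations show that $H$ is a non-zero constant multiple of $\det(\Delta^{n+s+i}(z^jf))_{0\leq i,j\leq s}$. By the Leibniz formula for differences, each entry here is a linear combination of shifts of $\Phi$, with polynomial coefficients. Thus $m(r,H/\Phi^{s+1})=S(r)$ by (\ref{f1}), and Jensen's formula gives
$$
(s+1)\left(N(r,\Phi)-N(r,1/\Phi)\right)\leq N(r,H)+S(r).
$$
Combining this with (\ref{f2}) and (\ref{f3}) yields
$$
\frac{(n-1)s}{s+1}\,N(r,f)\leq N(r,1/\Phi)+S(r),
$$
and the theorem follows on taking $s$ large.
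\qed

\noindent
{\em Remark.} The proof of Theorem \ref{thmM} applies equally to any transcendental function $g(z)=\sum_{j=1}^s c_jf(z+a_j)$ with $\sum c_j=0$, on enlarging the discs of $E$. The logarithmic factors in (\ref{fewpoles}) and in Theorem \ref{thmE} come from the kernel $\kappa_k$ of \S\ref{two}. By (\ref{example}) the best that can be hoped for in their place is the condition $o(r)$, and it remains open whether this suffices.

\end{document}
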